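\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ro}{\widetilde{\rho}}
\newcommand{\Mgu}{\widetilde{M_g}^{\rm u}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Images of quantum representations, higher rank lattices and the transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Funar and Pitsch proved that if the image of a quantum representation of a mapping class group is a higher rank lattice, then its kernel needs at least one normal generator for each non-compact factor of the ambient Lie group. We give a short proof, in which an averaging argument replaces Matsushima's theorem and the rank estimates, and the signs of a few basis vectors replace the Burau representation. The number of non-compact factors at a prime level $p\geq 5$ turns out to be exactly $(p-3)/2$. The same signs show that, at every odd level $p\geq 5$, the image has nontrivial real 2-cohomology for infinitely many genera.
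\end{abstract}

\section{Introduction and statements}

Two basic questions about a quantum representation are whether its image is arithmetic and whether its kernel is generated by powers of Dehn twists (see the survey \cite{F3}, and \cite{DGS} for recent results on the image). Funar and Pitsch (\cite{FP}) showed that at large prime levels the two answers cannot both be positive. The purpose of this note is to simplify the proof of their theorem.

The proof in \cite{FP} has three parts. First, integrality (\cite{GM}), Zariski density in a product of pseudo-unitary groups (\cite{F2}) and the super-rigidity and arithmeticity theorems reduce the question to cocompact lattices in that product. Second, the 2-cohomology of such a lattice is obtained from the theorems of Matsushima and Guichardet--Wigner, which requires a lower bound for the real rank. Third, the number of non-compact factors is estimated by restricting to braid groups and using Formanek's classification and the signature of Squier's form.

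We replace the second and third parts by two elementary arguments, Lemma \ref{transfer} and Proposition \ref{definite}. From the first part we keep super-rigidity and the density theorem of Larsen and Wang, on which \cite{F2} rests, and we get cocompactness from the criterion of Kazhdan and Margulis. Integrality, arithmeticity and density in the product are not used. This also removes the assumption $p\equiv -1\ ({\rm mod}\ 4)$.

\subsection{Quantum representations}

Throughout, $g\geq 4$ and $p\geq 5$ is odd. Let $M_g$ be the mapping class group of the closed oriented surface of genus $g$, and let $\Mgu$ be its universal central extension, which is an extension by $\Z$. The group $\Mgu$ is perfect and all its central extensions split (see \cite{Mi}, section 5).

For each primitive $2p$-th root of unity $\zeta$, the $SO(3)$-TQFT of \cite{BHMV} provides a complex vector space, of dimension $N$, with a non-degenerate Hermitian form $H_\zeta$ and a representation $\rho_{p,\zeta}:M_g\to PU(H_\zeta)$. We also regard $\rho_{p,\zeta}$ as a representation of $\Mgu$, where it has a unique linear lift
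\[ \ro_{p,\zeta}:\Mgu\to SU(H_\zeta). \]
The form is definite for $\zeta=A_p$ and $\zeta=\overline{A_p}$, where $A_p$ is the primitive $2p$-th root of unity with $A_p^2=-e^{\pi i/p}$. Let $\ro_p$ be the product of the $\ro_{p,\zeta}$ over the roots with positive imaginary part. It takes values in
\[ \mathbb G_{p,g}(\R)=\prod_{{\rm Im}\,\zeta>0}SU(H_\zeta). \]
Such a root is called {\em non-compact} if $H_\zeta$ is indefinite.

\subsection{Main results}

As in \cite{FP}, let $s_{p,g}$ be the number of non-compact factors of $\mathbb G_{p,g}(\R)$, and let $r_{p,g}\leq\infty$ be the least number of elements that normally generate $\ker\ro_p$ in $\Mgu$. A {\em higher rank lattice} is an irreducible lattice in a connected semi-simple Lie group with finite center and real rank at least $2$.

\begin{theorem}\label{main}
Let $g\geq 4$ and let $p\geq 5$ be prime. If $\ro_p(\Mgu)$ is isomorphic to a higher rank lattice, then $r_{p,g}\geq s_{p,g}$. In all cases
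\[ s_{p,g}=\frac{p-3}{2}. \]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{FP} consists of the first assertion for $p\equiv-1\ ({\rm mod}\ 4)$ and of the estimate $s_{p,g}\geq\big\lceil\frac{g-3}{2(g-1)}p+\frac32\big\rceil$, stated for $p\geq 2g-1$. Since
\[ \frac{g-3}{2(g-1)}\,p+\frac32=\frac{p-3}{2}+\Big(3-\frac{p}{g-1}\Big), \]
our formula implies this estimate when $p\geq 3g-3$. When $2g-1\leq p<3g-3$ the estimate is false as printed, because it would make all $\frac{p-1}{2}$ factors non-compact, including the unitary one. An example is $g=4$, $p=7$. The exact value is the correct statement in that range.
\end{remark}

Let $M_g[p]$ be the subgroup generated by the $p$-th powers of all Dehn twists. The same proof gives:

\begin{corollary}\label{quotient}
If $g\geq 4$ and $p\geq g+8$ is prime, then $M_g/M_g[p]$ is not isomorphic to a higher rank lattice.
\end{corollary}

This range contains that of (\cite{FP}, Corollary 1.1), apart from the pairs $(g,p)=(4,7),(4,11),(5,11),(6,11)$, about which we make no claim.

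The second theorem of \cite{FP} gives nontrivial 2-cohomology for $p\in\{5,7,9\}$ and infinitely many $g$. It relies on computer calculations of signatures, and its authors expected it to hold for all primes. A count by hand gives every odd level:

\begin{theorem}\label{second}
Let $p\geq 5$ be odd and let $\ell$ be a prime factor of $p/\gcd(p,3)$. If $g=\ell^j+1$ with $j\geq 1$, then $H^2(\ro_p(\Mgu),\R)\neq 0$.
\end{theorem}

Theorem \ref{main} is proved in section \ref{lattices}, using two facts about $H_\zeta$ which are established independently in section \ref{signs}. Section \ref{center} serves only for Theorem \ref{second}.

\section{Lattice quotients of mapping class groups}\label{lattices}

\subsection{The transfer and normal generators}

Our first lemma is Schur's transfer argument for central elements, with an integral in place of a finite sum. The same classical averaging shows that continuous cohomology injects into the cohomology of a cocompact lattice (compare \cite{BW}).

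\begin{lemma}\label{transfer}
Let $\Delta$ be a cocompact lattice in a connected semi-simple Lie group $G$, whose center may be infinite. Then every homomorphism $\varphi:\Delta\to\R$ vanishes on the elements of $\Delta$ which are central in $G$.
\end{lemma}

\begin{proof}
Choose a relatively compact Borel set $D$ of representatives for $G/\Delta$, and define $F:G\to\R$ by $F(d\delta)=\varphi(\delta)$ for $d\in D$, $\delta\in\Delta$. Then $F$ is bounded on compact sets and $F(x\delta)=F(x)+\varphi(\delta)$. Hence, for $h\in G$, the difference $F(hx)-F(x)$ is a bounded Borel function on $G/\Delta$. Set
\[ \chi(h)=\int_{G/\Delta}\big(F(hx)-F(x)\big)\,dx, \]
where $dx$ is the invariant probability measure. Invariance gives $\chi(hh')=\chi(h)+\chi(h')$, so $\chi=0$ because $G$ is perfect. If $h\in\Delta$ is central in $G$, then the integrand is the constant $\varphi(h)$.
\end{proof}

\begin{proposition}\label{count}
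Let $L$ be a connected semi-simple Lie group and $f:\Mgu\to L$ a homomorphism whose image is a cocompact lattice. If the normal closure of $a_1,\dots,a_r$ in $\Mgu$ is a finite index subgroup of $\ker f$, then $r\geq{\rm rank}\,\pi_1(L)$.
\end{proposition}

\begin{proof}
The universal covering $\widetilde L$ is a central extension of $L$ by $Z=\pi_1(L)$. Its pull-back to $\Mgu$ splits, so $f$ lifts to $\widehat f:\Mgu\to\widetilde L$. The elements $\widehat f(a_i)$ are central, so they generate a finite index subgroup of
\[ \widehat f(\ker f)=Z\cap\widehat f(\Mgu). \]
If $r<{\rm rank}\,Z$, some nonzero homomorphism $\psi:Z\to\R$ vanishes on this intersection. Then $\varphi(z\widehat f(x))=\psi(z)$ is a well-defined homomorphism on $\Delta=Z\cdot\widehat f(\Mgu)$. But $\Delta$ is the preimage of $f(\Mgu)$, hence a cocompact lattice in $\widetilde L$. This contradicts Lemma \ref{transfer}.
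\end{proof}

We will apply this to groups having factors $PU(m,n)$ with $m,n\geq 1$. The group $SU(m,n)$ deformation retracts onto $S(U(m)\times U(n))$. The determinant of the first block maps the latter onto the circle, with simply connected kernel $SU(m)\times SU(n)$. Thus $\pi_1(SU(m,n))=\Z$, and $\pi_1(PU(m,n))$ has rank one.

\subsection{Proof of Theorem \ref{main}}

We quote two classical theorems. Let $L$ be a product of non-compact connected simple Lie groups with trivial center, of total real rank at least $2$, and let $\Lambda\subset L$ be an irreducible lattice.
\begin{enumerate}
\item {\em Super-rigidity} (\cite{Mar}; see \cite{Zi}, Theorem 5.1.2). If $m,n\geq 1$, a homomorphism $\Lambda\to PU(m,n)$ whose image is Zariski dense in $PGL(m+n,\C)$ extends to a continuous surjective homomorphism $L\to PU(m,n)$.
\item {\em The Kazhdan--Margulis criterion} (\cite{KM}; see \cite{Ra}, ch.~XI). If $\Lambda$ has no nontrivial unipotent element, then it is cocompact.
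\end{enumerate}
Recall also that, being irreducible, $\Lambda$ projects injectively to each simple factor of $L$ (see \cite{Ra}, ch.~V). The use of super-rigidity and of the absence of unipotents below follows \cite{FP}.

\begin{proof}[Proof of Theorem \ref{main}]
The value of $s_{p,g}$ is given by Proposition \ref{definite}. Put $R=\ker\ro_p$ and suppose that $\Mgu/R$ is a higher rank lattice. Divide the ambient group by its center and its compact factors. We obtain a homomorphism
\[ f:\Mgu\to L=L_1\times\dots\times L_k \]
onto a lattice $\Lambda\subset L$ as above, such that $R$ has finite index in $\ker f$.

Let $\zeta$ be a non-compact root. The image of $\rho_{p,\zeta}$ is Zariski dense in the simple group $PGL(N,\C)$ (see section \ref{setting}), so its finite normal subgroup $\rho_{p,\zeta}(\ker f)$ is trivial. By super-rigidity $\rho_{p,\zeta}=\pi_\zeta\circ f$ for some continuous surjection $\pi_\zeta:L\to PU(H_\zeta)$. As the target is simple, $\pi_\zeta$ is the projection to one factor $L_{i(\zeta)}$ followed by an isomorphism.

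The trace of $f(x)$ on the Lie algebra of $L_{i(\zeta)}$ is therefore $|\tr\ro_{p,\zeta}(x)|^2-1$. By Lemma \ref{traces}, distinct non-compact roots give distinct factors. Hence
\[ {\rm rank}\,\pi_1(L)\geq s_{p,g}. \]

Now fix a non-compact root $\zeta$, which exists as $s_{p,g}\geq 1$. If $f(x)$ is unipotent, then so is $\rho_{p,\zeta}(x)$. It is also diagonalizable, being Galois conjugate to the unitary element $\rho_{p,A_p}(x)$. So $\pi_\zeta(f(x))=1$, and thus $f(x)=1$. It follows that $\Lambda$ is cocompact, and Proposition \ref{count} gives $r_{p,g}\geq s_{p,g}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quotient}]
The argument above applies to any normal subgroup $R$ on which the $\rho_{p,\zeta}$ are trivial, and so to the preimage of $M_g[p]$. There are $1+\lfloor g/2\rfloor$ conjugacy classes of Dehn twists. Adding a generator of the center, we get $2+\lfloor g/2\rfloor<\frac{p-3}{2}$ normal generators for this preimage.
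\end{proof}

\section{Signs of the TQFT Hermitian form}\label{signs}

\subsection{Facts from the skein TQFT}\label{setting}

Fix a trivalent banded graph whose thickening is a handlebody of genus $g$. The {\em colors} are $0,2,\dots,p-3$. A coloring of the edges is {\em admissible} if the three colors at each vertex satisfy the triangle inequalities and have sum at most $2p-4$. Write
\[ [n]=\frac{\zeta^{2n}-\zeta^{-2n}}{\zeta^2-\zeta^{-2}}. \]
By (\cite{BHMV}, Theorem 4.11) the admissible colorings $X$ form an orthogonal basis. After rescaling the form by a nonzero real constant,
\begin{equation}\label{norm}
H_\zeta(X,X)=\prod_{v}\langle a_v,b_v,c_v\rangle\,\prod_{e}[c_e+1]^{-1}.
\end{equation}
Here $c_e$ is the color of the edge $e$, and $\langle a_v,b_v,c_v\rangle$ is a nonzero real number which depends only on $\zeta$ and on the unordered triple of colors at the vertex $v$.

In this basis $\rho_{p,\zeta}$ is defined over $\Q(\zeta)$, and changing $\zeta$ applies the corresponding Galois automorphism to the matrix entries (see \cite{BHMV,MR}). The same holds for $\ro_{p,\zeta}$, since $\Mgu$ is perfect and scalars cancel in commutators. In particular every $\ro_{p,\zeta}$ has kernel $\ker\ro_p$.

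Larsen and Wang (\cite{LW}) proved that $\rho_{p,A_p}(M_g)$ is dense in $PU(N)$ for prime $p\geq 5$ and $g\geq 2$; see (\cite{MRe}, Remark 3.8) for the comparison of conventions. Zariski density is preserved by field automorphisms. So for prime $p$ every $\rho_{p,\zeta}$ has Zariski dense image in $PGL(N,\C)$, and every $\ro_{p,\zeta}$ is irreducible.

\subsection{The value of $s_{p,g}$}

We use the {\em necklace} graph, made of $g-1$ bigons joined in a cycle by $g-1$ connecting edges. If all connecting edges have the same color, then the two vertices of each bigon contribute equal factors to (\ref{norm}). For such a coloring
\begin{equation}\label{sign}
{\rm sign}\,H_\zeta(X,X)=\prod_e{\rm sign}\,[c_e+1].
\end{equation}
For the theta graph this cancellation appears in (\cite{FP}, section 3.3), where it enters the rank estimate. It already yields the following statement, which is suggested in a remark of \cite{FP}; compare (\cite{DM}, section 5.1).

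\begin{proposition}\label{definite}
The form $H_\zeta$ is definite only for $\zeta\in\{A_p,\overline{A_p}\}$. In particular $s_{p,g}=\frac{p-3}{2}$ when $p$ is prime.
\end{proposition}

\begin{proof}
Let $a$ be the even one of $\frac{p-3}{2}$ and $\frac{p-1}{2}$. Then $(a,a,c)$ is admissible for every color $c$. Color the connecting edges by $c$, one bigon by $(a,a)$ and the other bigons by $(0,c)$. By (\ref{sign}) the norm of this vector has the sign of $[a+1]^2[c+1]^{2g-3}$, which is the sign of $[c+1]$.

Suppose that $H_\zeta$ is definite. As $[1]=1$, we get $[n]>0$ for $n=1,3,\dots,p-2$. As $[p-n]=-[n]$, we get $[n]<0$ for $n=2,4,\dots,p-1$. Write $-\zeta^2=e^{\pm i\theta}$, where $\theta\in(0,\pi)$ is a multiple of $\pi/p$. Then
\[ \frac{\sin n\theta}{\sin\theta}=(-1)^{n-1}[n]>0\qquad(1\leq n\leq p-1). \]
Steps of length $\theta<\pi$ cannot jump over the interval $[\pi,2\pi]$. Hence $(p-1)\theta<\pi$, which forces $\theta=\pi/p$. For prime $p$, exactly one of the $\frac{p-1}{2}$ factors of $\mathbb G_{p,g}(\R)$ is therefore compact.
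\end{proof}

The uniqueness of the compact factor also tells the factors apart. The next lemma amounts to the determination of the adjoint trace field, for which see also \cite{MRe}.

\begin{lemma}\label{traces}
Let $p$ be prime. If $|\tr\ro_{p,\zeta}(x)|^2=|\tr\ro_{p,\xi}(x)|^2$ for all $x\in\Mgu$, then $\xi\in\{\zeta,\overline\zeta\}$.
\end{lemma}

\begin{proof}
Automorphisms of $\Q(\zeta)$ commute with complex conjugation, so we may assume that $\zeta=A_p$. Then the irreducible representation $\ro_{p,\xi}$ has bounded traces. By Burnside's theorem its image contains a basis $(B_i)$ of the matrix algebra. The linear coordinates $\tr(B_i\,\cdot)$ are bounded on the image, so the image is bounded and preserves a definite Hermitian form. By Schur's lemma $H_\xi$ is a real multiple of that form, and Proposition \ref{definite} applies.
\end{proof}

\section{Evaluation on the center}\label{center}

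\subsection{A congruence for signatures}

The signatures of the forms $H_\zeta$ are studied systematically in \cite{DM}, and sums over admissible triples like the one below are analyzed in \cite{MM} for the $SU(2)$ theory. We need a single congruence, which we obtain as in the necklace proof of Fermat's little theorem.

\begin{proposition}\label{signature}
Let $\ell$ be an odd prime and $g=\ell^j+1$, $j\geq 1$. There is a primitive $2p$-th root of unity $\zeta$ for which the signature $(m,n)$ of the form (\ref{norm}) satisfies $m-n\equiv\frac{p^2-1}{8}\ ({\rm mod}\ \ell)$.
\end{proposition}

\begin{proof}
Let $\alpha=\frac{\pi}{2}\pm\frac{\pi}{2p}$, with the sign for which $4$ divides $p\pm1$. Then $e^{i\alpha}$ is a primitive $p$-th root of unity, and we choose $\zeta$ with $\zeta^2=e^{i\alpha}$. For every color $c$,
\[ [c+1]=\frac{(-1)^{c/2}}{\sin\alpha}\,\cos\frac{(c+1)\pi}{2p} \]
has sign $(-1)^{c/2}$.

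The number $m-n$ is the sum of the signs of all admissible colorings of the necklace. Its rotation group, of order $\ell^j$, preserves these signs. So modulo $\ell$ only the invariant colorings count. They correspond to ordered admissible triples $(2u,2v,2w)$, and by (\ref{sign}) they have sign $(-1)^{u+v+w}$.

For fixed $u,v\in\{0,\dots,\frac{p-3}{2}\}$, the integer $w$ runs from $|u-v|$ to $\min(u+v,\,p-2-u-v)$. The signs alternate and begin with $+1$. They end with $+1$ if $u+v\leq\frac{p-3}{2}$, and with $-1$ otherwise. The total is thus the number of pairs with $u+v\leq\frac{p-3}{2}$, which is $\frac{p^2-1}{8}$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

As in \cite{FP} we evaluate on the center, but no quasi-homomorphism is needed. A generator $z$ of the center of $\Mgu$ acts by the scalar $\omega=\zeta^{-12}$ (see \cite{MR,GM2}), whose order $p/\gcd(p,3)$ is a multiple of $\ell$. Take $\zeta$ and $(m,n)$ from Proposition \ref{signature}. Since $\det\ro_{p,\zeta}(z)=1$, the prime $\ell$ divides $m+n$. It does not divide $m-n$, so it divides neither $m$ nor $n$. In particular $m,n\geq1$ and $\omega^m\neq1$.

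Lift $\ro_{p,\zeta}$ to a homomorphism $\widehat\rho$ into the universal covering of $SU(m,n)$. The preimage of $S(U(m)\times U(n))$ in this covering is the group
\[ \{(B,C,t)\in U(m)\times U(n)\times\R \;:\; \det B=(\det C)^{-1}=e^{2\pi it}\}. \]
Thus $\widehat\rho(z)=(\omega I,\omega I,t)$ with $e^{2\pi it}=\omega^m\neq1$. Hence $t\neq0$ and $\widehat\rho(z^p)\neq1$, although $z^p\in\ker\ro_p$. So $\widehat\rho$ restricts to a nonzero homomorphism $\ker\ro_p\to\pi_1(SU(m,n))=\Z$. It is invariant under conjugation by $\Mgu$, since its values are central. The exact sequence
\[ 0=H^1(\Mgu,\R)\to{\rm Hom}(\ker\ro_p,\R)^{\Mgu}\to H^2(\ro_p(\Mgu),\R) \]
now proves the theorem. \qed

{\small
\begin{thebibliography}{99}

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, {\em Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995), 883--927.

\bibitem{BW} A. Borel and N. Wallach, {\em Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

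\bibitem{DM} B. Deroin and J. March\'e, {\em Toledo invariants of Topological Quantum Field Theories}, arXiv:2207.09952.

\bibitem{DGS} R. Detcherry, P. Godfard and R. Santharoubane, {\em On the density and surjectivity of $SO(3)$-Witten-Reshetikhin-Turaev quantum representations}, arXiv:2607.09633.

\bibitem{F2} L. Funar, {\em Zariski density and finite quotients of mapping class groups}, Int. Math. Res. Not. (2013), no. 9, 2078--2096.

\bibitem{F3} L. Funar, {\em On mapping class group quotients by powers of Dehn twists and their representations}, arXiv:2009.05961.

\bibitem{FP} L. Funar and W. Pitsch, {\em Images of quantum representations of mapping class groups and Dupont-Guichardet-Wigner quasi-homomorphisms}, arXiv:1209.0302.

\bibitem{GM} P. Gilmer and G. Masbaum, {\em Integral lattices in TQFT}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 815--844.

\bibitem{GM2} P. Gilmer and G. Masbaum, {\em Maslov index, Lagrangians, mapping class groups and TQFT}, Forum Math. 25 (2013), 1067--1106.

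\bibitem{KM} D. Kazhdan and G. Margulis, {\em A proof of Selberg's hypothesis}, Mat. Sb. 75 (1968), 163--168.

\bibitem{LW} M. Larsen and Z. Wang, {\em Density of the $SO(3)$ TQFT representation of mapping class groups}, Comm. Math. Phys. 260 (2005), 641--658.

\bibitem{MM} J. March\'e and G. Masbaum, {\em Signatures in TQFT: asymptotics and modularity}, arXiv:2512.13450.

\bibitem{Mar} G. Margulis, {\em Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{MRe} G. Masbaum and A. Reid, {\em All finite groups are involved in the mapping class group}, Geom. Topol. 16 (2012), 1393--1411; arXiv:1106.4261.

\bibitem{MR} G. Masbaum and J. Roberts, {\em On central extensions of mapping class groups}, Math. Ann. 302 (1995), 131--150.

\bibitem{Mi} J. Milnor, {\em Introduction to algebraic $K$-theory}, Princeton Univ. Press, 1971.

\bibitem{Ra} M. S. Raghunathan, {\em Discrete subgroups of Lie groups}, Springer, 1972.

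\bibitem{Zi} R. Zimmer, {\em Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}
}

\end{document}
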